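\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,a4wide}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sub}{\subseteq}
\newcommand{\dg}{^{\dagger}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Completeness and Finite Dimension for\\ Modular Orthologics and $*$-Regular Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Symmetric irreflexive polarities provide relational semantics for the extensions of the modular quantum logic of Birkhoff and von Neumann. We prove that such an extension is complete for its polarities if, and only if, it is closed under one particular inference rule, and that it is then complete for finite-dimensional ones. In particular, every complete modular ortholattice embeds in an atomic one satisfying the same equations. The main step is to show that the variety generated by any directly finite $*$-regular ring is generated by its artinian members.
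\end{abstract}

\section{Introduction and overview}

\hfill
\begin{minipage}{.5\textwidth}\small
I do not believe absolutely in Hilbert space any more.

\hfill John von Neumann
\end{minipage}

\bigskip

This article determines which modular quantum logics are complete for their relational semantics. We first describe the general question of which that is a case.

A polarity $P$ has a complete lattice $P^+$ of stable sets, and a variety $\V$ of lattice-based algebras determines a class $\cS_\V=\{P:P^+\in\V\}$ of polarity-based structures. Goldblatt \cite{gold:morp} develops a duality between these algebras and structures. He uses it to characterise the classes of the form $\cS_\V$ among those closed under canonical extensions or under ultrapowers. The other half of the relationship is the question of how much of $\V$ can be recovered from $\cS_\V$. When $\V$ is generated by the algebras $P^+$ that it contains, its logic is \emph{complete for its polarities}. For Boolean modal logic the corresponding question has no axiomatic answer: Thomason \cite{thom} reduced second-order consequence to consequence over Kripke frames.

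The logic of Birkhoff and von Neumann \cite{bvn} corresponds to the variety of \emph{modular ortholattices} (MOLs), and its extensions correspond to the subvarieties. The appropriate structures are the symmetric irreflexive polarities of \cite{gold:sema}. Here the usual route to completeness is closed. A theorem of Kaplansky \cite{kapl} implies that some MOLs embed in no complete MOL, so canonical extensions do not preserve modularity \cite{hard}. On the other hand there is an obvious supply of polarities, namely the finite-dimensional projective geometries with an orthogonality relation. Their stable set lattices are the MOLs of finite height.

Herrmann and Roddy \cite{hr:proa,hr:vari} studied when a variety of MOLs is generated by its members of finite height. They showed that this happens exactly when each member has an atomic extension within the variety. The parallel question for von Neumann's coordinate rings is when a variety of $*$-regular rings is generated by its artinian members. Herrmann \cite[Problem 6]{herr:dire} asks whether this is so for every variety of either kind. Without the involution such generation theorems are known \cite{gmm,hs:exis}. With it, they have been obtained from representations in inner product spaces \cite{hs:line}, notably for the projection lattices of finite von Neumann factors \cite{herr:fact}. An abstract continuous geometry comes with no such representation. Even when one is available, its finite-dimensional subspaces have to be shown to satisfy the equations of the given lattice.

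Our main algebraic result is that \emph{the variety generated by any directly finite $*$-regular ring is generated by its artinian members} (Theorem \ref{ringthm}). Direct finiteness means that $xy=1$ implies $yx=1$. No representation, positivity or restriction on the characteristic is assumed. The corresponding result for MOLs is Theorem \ref{latthm}. It covers all complete MOLs, hence all modular stable set lattices of these polarities.

It follows that a variety of MOLs is complete for its polarities iff it is generated by its members of finite height, and iff its equations are closed under a single rule (Theorem \ref{main}). That rule axiomatises consequence over polarities, for every set of axioms that includes the modular law (Corollary \ref{conseq}). So this consequence relation, although defined in second-order terms, is recursively enumerable, in contrast to Thomason's theorem. We do not settle whether \emph{every} variety is closed under the rule. The last section explains what remains of that problem.

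The heart of the proof is Theorem \ref{generic}. It shows that finitely many linearly independent elements $w$ of a suitable ring have compressions $ewe$ that behave, up to errors of small rank, like independent non-commuting variables. In a limit these compressions generate a division ring, and $e$ becomes an atom. The only constructions involved are corners, products, quotients and subalgebras, so the atom is produced within the given variety.

\section{Ortho-polarities and modular ortholattices}

An \emph{ortholattice} is a bounded lattice with an order-reversing involution $a\mapsto a'$ such that $a'$ is a complement of $a$. An \emph{ortho-polarity} is a structure $P=(X,X,\perp)$ with $\perp$ symmetric and irreflexive. For $A\sub X$ let $A'=\{x:x\perp y\text{ for all }y\in A\}$. The \emph{stable} sets, those with $A=A''$, form a complete ortholattice $P^+$.

Let $\LL$ be an MOL of finite height. Its atoms, with $p\perp q$ iff $p\leq q'$, form an ortho-polarity $P_\LL$. Since $\LL$ is complete and atomistic, $\LL\cong P_\LL^+$. We call the polarities $P_\LL$ \emph{finite-dimensional}.

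The variety generated by an algebra $A$ is denoted $\Var(A)$. If $w$ belongs to an MOL $\LL$, then the \emph{section} $[0,w]$ is an MOL under $a\mapsto a'\land w$. It is a homomorphic image of the subalgebra $[0,w]\cup[w',1]$, so belongs to $\Var(\LL)$. Any lattice congruence of $\LL$ respects the orthocomplement: if $a\leq b$ are congruent, then $a'\land b$ is congruent to $0$, so $a'=b'\lor(a'\land b)$ is congruent to $b'$. An equation $s=t$ is equivalent in MOLs to $(s\lor t)\land(s\land t)'=0$, so we need only consider equations of the form $t=0$.

Elements $a,b$ are \emph{perspective}, written $a\sim b$, if $a\lor c=b\lor c$ and $a\land c=b\land c$ for some $c$. In an MOL this is equivalent to their having a common complement, and it has the same meaning in any section containing them.

\begin{definition}
An MOL is \emph{directly finite} if $x\leq y$ and $x\sim z\sim y$ imply $x=y$. In other words, it satisfies the quasi-equation
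\begin{equation}\tag{F}\label{rule}
\frac{x\land y=x\qquad x\lor u=z\lor u\qquad x\land u=z\land u\qquad z\lor v=y\lor v\qquad z\land v=y\land v}{x=y}.
\end{equation}
A set of equations is \emph{closed under} \eqref{rule} if it contains the conclusion of any substitution instance of \eqref{rule} whose premises it contains.
\end{definition}

\begin{lemma}\label{compfin}
Every complete MOL is directly finite.
\end{lemma}
\begin{proof}
A complete MOL is a continuous geometry, possibly reducible \cite{kapl}, so its perspectivity relation is transitive \cite{halp}. Comparable perspective elements of a modular lattice are equal.
\end{proof}

\section{Regular rings with involution}

Rings have a unit. Our reference for regular rings is \cite{good}. A ring $R$ with an involution $*$ is \emph{$*$-regular} if it is von Neumann regular and $a^*a=0$ implies $a=0$. A \emph{projection} is an element with $e=e^2=e^*$. The ring is $*$-regular iff each $a$ has a \emph{pseudo-inverse} $a\dg$, necessarily unique, such that $aa\dg a=a$, $a\dg aa\dg=a\dg$, and $aa\dg$ and $a\dg a$ are projections. We take $\dagger$ as a basic operation, so that the $*$-regular rings form a variety. They satisfy
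\begin{equation}\label{penrose}
(a^*)\dg=(a\dg)^*,\qquad a\dg=a\dg(a\dg)^*a^*=a^*(a\dg)^*a\dg,\qquad a^*=a\dg aa^*=a^*aa\dg.
\end{equation}

We use the following standard facts about a $*$-regular ring $R$ (see \cite[Section 2]{herr:vari}). Each finitely generated one-sided ideal is generated by a unique projection. Each two-sided ideal determines a congruence for all the operations. Each regular $*$-closed subring is closed under $\dagger$. For a projection $e$, the \emph{corner} $eRe$ belongs to $\Var(R)$, being a homomorphic image of $eRe+(1-e)R(1-e)$.

The projections form an MOL $\LL(R)$, isomorphic as a lattice to the lattice of principal right ideals. It has finite height when $R$ is artinian, and $\LL(eRe)$ is its section $[0,e]$. Its operations are given by terms, since $e'=1-e$, and $e\lor f=f+gg\dg$ where $g=(1-f)e$. As the projections are the values of the term $xx\dg$, each ortholattice equation translates into a ring equation. Hence
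\begin{equation}\label{transfer}
S\in\Var(R)\quad\text{implies}\quad \LL(S)\in\Var(\LL(R)).
\end{equation}

Now fix a tuple $\vec a=(a_1,\dots,a_m)$ from $R$. For a term $t$ and a projection $f$, let $t_f$ be the value of $t$ in the ring $fRf$ at $(fa_1f,\dots,fa_mf)$. Thus $t_1=t(\vec a)$. The next result is a finitary form of Tyukavkin's approximation method, as presented in \cite[Section 3]{herr:vari}.

\begin{lemma}\label{local}
For each term $t$ there is a finite set $F_t\sub R$, containing $1$, with this property: if $c\in R$ and $f$ is a projection with $F_tc\sub fR$, then $t_fc=t_1c$ and $t_f^*c=t_1^*c$.
\end{lemma}
\begin{proof}
We use induction on $t$. For a constant take $\{1\}$, and for the $i$-th variable take $\{1,a_i,a_i^*\}$. For sums, negatives and adjoints take the union of the sets already found. For a product $st$ take $F_s\cup F_t\cup F_st_1\cup F_ts_1^*$.

For $t\dg$, put $b=t_1$ and $d=(b\dg)^*b\dg$, so that $b^*d=b\dg$. Suppose that $fR$ includes $F_t(1-bb\dg)c$, $F_tdc$ and $F_tb\dg c$. The induction hypothesis gives
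$$
t_f^*(1-bb\dg)c=0,\qquad t_f^*dc=b\dg c,\qquad t_fb\dg c=bb\dg c.
$$
By \eqref{penrose}, the first of these implies $t_f\dg(1-bb\dg)c=0$. Therefore
$$
t_f\dg c=t_f\dg bb\dg c=t_f\dg t_ft_f^*dc=t_f^*dc=b\dg c.
$$
The same argument with $b^*$ and $t_f^*$ in place of $b$ and $t_f$ deals with the adjoint. So we may take $F_{t\dg}$ to be the union of $F_t$ and its six right translates used here.
\end{proof}

\section{Rank functions}

A \emph{pseudo-rank function} on a regular ring $R$ is a map $\rk\colon R\to[0,1]$ that has $\rk 1=1$ and $\rk(ab)\leq\min(\rk a,\rk b)$, and is additive on orthogonal idempotents. It then satisfies $\rk(a+b)\leq\rk a+\rk b$. It is a \emph{rank function} if it vanishes only at $0$, in which case $\rk(a-b)$ is a metric. We call $R$ \emph{rank-complete} if it has a rank function for which this metric is complete.

Over a regular ring, the kernel and image of a map between finitely generated projective modules are direct summands. A rank function gives a dimension $\dim_R$ on such right modules that is additive, is positive on non-zero modules, and has $\dim_R aR=\rk a$. We need two further facts \cite[Chapters 16, 18 and 19]{good}.
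\begin{enumerate}[(R1)]
\item
If $R\neq0$ is regular and all the matrix rings $M_n(R)$ are directly finite, then the pseudo-rank functions on $R$ form a non-empty compact convex set, which therefore has an extreme point.
\item
The completion of $R$ at an extreme point, i.e.\ the ring of Cauchy sequences modulo null sequences, is a simple rank-complete regular ring.
\end{enumerate}
If $R$ is $*$-regular, then this completion belongs to $\Var(R)$. To see this, note that $a^*R=a\dg aR\cong aR$, so $\rk a^*=\rk a$. Also \eqref{penrose} yields Wedin's identity \cite{wedi}
$$
a\dg-b\dg=-a\dg(a-b)b\dg+a\dg(a\dg)^*(a-b)^*(1-bb\dg)+(1-a\dg a)(a-b)^*(b\dg)^*b\dg,
$$
so $\rk(a\dg-b\dg)\leq3\rk(a-b)$. Hence the Cauchy sequences form a subalgebra of $R^\omega$.

\begin{theorem}\label{torank}
Let $R$ be $*$-regular, with $t(\vec a)\ne0$, and put $p=t(\vec a)\dg t(\vec a)$. Suppose that for each $n$ there is a non-zero projection $e\leq p$ with $M_n(eRe)$ directly finite. Then $t=0$ fails in some simple rank-complete member of $\Var(R)$.
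\end{theorem}
\begin{proof}
Let $F_t=\{r_1,\dots,r_k\}$. Given $n$, take a non-zero projection $e\leq p$ with $M_{kn}(eRe)$ directly finite. Let $f$ be the projection with $fR=\sum_i r_ieR$. Then $e\leq f$, and $fR$ is isomorphic to a direct summand of $(eR)^k$. So $M_n(fRf)$ is isomorphic to a corner of $M_{kn}(eRe)$ at an idempotent, and is therefore directly finite.

By Lemma \ref{local}, $e=pe=t_1\dg t_fe$. Writing $f=\sum_i r_iez_i$, we get
\begin{equation}\label{unitideal}
f=\sum\nolimits_{i\leq k}(fr_it_1\dg f)\,t_f\,(ez_if),
\end{equation}
with all factors in $fRf$.

Let $S$ be a non-principal ultraproduct, over $n$, of these rings $fRf$. Then $S$ is a non-zero member of $\Var(R)$, and all its matrix rings are directly finite. Since $k$ does not depend on $n$, \eqref{unitideal} shows that some value of $t$ generates $S$ as a two-sided ideal. That value has non-zero image in the completion of $S$ provided by (R1) and (R2).
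\end{proof}

To find projections $e$ of this kind we use simple modules. A simple left $R$-module $V$ will be viewed as a right vector space over its division ring $\Delta$ of endomorphisms. By Jacobson's density theorem, $V$ is finite-dimensional over $\Delta$ only if the quotient of $R$ by the annihilator of $V$ is simple artinian.

\begin{lemma}\label{density}
Let $V$ be a simple left module over a $*$-regular ring $R$. Let $v\in V$ be non-zero, and let $p$ be a projection with $pv=v$. If $y_1v,\dots,y_nv$ are linearly independent over $\Delta$, then there are $x_1,\dots,x_n\in R$ and a non-zero projection $e\leq p$ with $x_jy_ie=\delta_{ij}e$ for all $i,j$. In particular $(eR)^n$ embeds in $R$.
\end{lemma}
\begin{proof}
By density there are $x_j$ with $x_jy_iv=\delta_{ij}v$. The elements $x_jy_i-\delta_{ij}$ and $1-p$ annihilate $v$, so they generate a proper left ideal. This is $R(1-e)$ for a non-zero projection $e$, which is as required.
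\end{proof}

\section{Separation in simple rings}

In this section $R$ is a simple $*$-regular ring that is not artinian. Its centre $C$ is a field, on which the involution may act non-trivially. Every simple module is faithful, and is infinite-dimensional over $\Delta$. Every non-zero corner of $R$ is again simple and not artinian. So we have the following, for any non-zero projections $g$ and $p$.
\begin{enumerate}[(S1)]
\item
For each $n$ there are $\alpha_i,\beta_i\in gRg$, for $1\leq i\leq n$, and a non-zero projection $e\leq g$, with $\alpha_i\beta_le=\delta_{il}e$. Then $(eR)^n$ embeds in $gR$, so $\rk e\leq 1/n$ for any rank function.
\item
There are a non-zero projection $e\leq p$ and an element $\iota\in gRe$ such that left multiplication by $\iota$ is injective on $eR$.
\end{enumerate}
Here (S1) is Lemma \ref{density} applied to $gRg$. For (S2), simplicity gives a non-zero $\iota\in gRp$, and we put $e=\iota\dg\iota$.

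The next result is a form of Amitsur's lemma on locally linearly dependent operators \cite{amit}. We include the proof.

\begin{lemma}\label{amitsur}
Let $z_1,\dots,z_b$ be rows of length $N$ over $R$ that are linearly independent over $C$. Then there are a column $k\in R^N$, elements $x_1,\dots,x_b\in R$ and a non-zero projection $g$ with $x_jz_ikg=\delta_{ij}g$ for all $i,j$.
\end{lemma}
\begin{proof}
Take a simple left module $V$. Each $z_i$ acts as a map $V^N\to V$. We first show:
\begin{itemize}
\item[($*$)]
if $\lambda_1,\dots,\lambda_b\in\Delta$ are not all $0$, then the additive map $\psi(v)=\sum_i(z_iv)\lambda_i$ does not send $V^N$ into any finite-dimensional subspace $U$ of $V$.
\end{itemize}
Suppose that it does, with $\lambda_j\neq0$. Now $R$ is a simple $R$-bimodule with endomorphism ring $C$. By density, any $C$-linear functional on a finite-dimensional subspace of $R$ is therefore a finite sum of maps $z\mapsto xzy$. Applying this in each coordinate, we find $x_l\in R$ and $k_l\in R^N$ with $\sum_lx_lz_ik_l=\delta_{ij}$ for all $i$. Then $v\lambda_j=\sum_lx_l\psi(k_lv)$ for all $v\in V$. So $V\sub\sum_lx_lU$, which is impossible as $V$ is infinite-dimensional. This proves ($*$).

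Next we show by induction on $b$ that for each finite-dimensional $U$ there is a $v\in V^N$ with $z_1v,\dots,z_bv$ independent modulo $U$. The case $b=0$ is trivial. Suppose the statement holds for $b-1$ but fails for $b$ and $U$. Call $v$ \emph{free over} a subspace if $z_1v,\dots,z_{b-1}v$ are independent modulo that subspace. Each $v$ free over $U$ has unique coefficients $\lambda_i(v)$ with
$$
z_bv-\sum\nolimits_{i<b}(z_iv)\lambda_i(v)\in U.
$$
Fix $v_0$ free over $U$, and let $U_1$ be spanned by $U$ and the $z_iv_0$. If $v$ is free over $U_1$, then so is $v+v_0$. Comparing the relations for $v$, $v_0$ and $v+v_0$ then gives $\lambda_i(v)=\lambda_i(v+v_0)=\lambda_i(v_0)$. So the map $\psi(v)=z_bv-\sum_{i<b}(z_iv)\lambda_i(v_0)$ sends every vector free over $U_1$ into $U$. But any $u\in V^N$ is a difference $(u+v)-v$ of two such vectors: take $v$ free over the span of $U_1$ and the $z_iu$. Hence $\psi$ sends $V^N$ into $U$, contrary to ($*$).

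Thus some $v\in V^N$ has $z_1v,\dots,z_bv$ independent. Since $V$ is simple, $v=kv'$ for some $k\in R^N$ and non-zero $v'\in V$. Apply Lemma \ref{density} to $v'$, with $y_i=z_ik$ and $p=1$.
\end{proof}

\section{Generic compressions}

Now let $R$ be a simple non-artinian $*$-regular ring that is also rank-complete. Let $W$ be a $C$-subspace of $R$ with a finite basis $w_1=1,w_2,\dots,w_d$.

A projection $e$ is \emph{separating} if the multiplication map $W\otimes_CeR\to R$ is injective. This means that $\sum_hw_hy_h=0$ with all $y_h\in eR$ implies that all $y_h=0$.

Let $A$ be an $s\times s$ matrix with entries in $W$. Each row of $A$ defines a $C$-linear map $C^s\to W$. We say that $A$ has \emph{enough rows} if, for each subspace $Y$ of $C^s$, there are $\dim Y$ rows of $A$ whose restrictions to $Y$ are linearly independent over $C$. We write $eAe$ for the matrix with entries $eA_{ij}e$, acting on $(eR)^s$.

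\begin{theorem}\label{generic}
If $A$ has enough rows, then for each $\ep>0$ there is a non-zero separating projection $e$ with $\dim_R\ker(eAe)\leq\ep\rk e$.
\end{theorem}

The proof enlarges $e$ by small pieces. We can prescribe the entries of $A$ that link a new piece to $e$, but have no control over the entries within the new piece. The linking entries will be chosen so that the new rows remove at least as much of the kernel as the new columns can add. For this to work, the parts of the kernel supported on all the subspaces of $C^s$ have to be controlled together. That is done with a strictly concave bound, a device familiar from Harder--Narasimhan filtrations.

\begin{proof}
Apply Lemma \ref{amitsur} to $w_1,\dots,w_d$, with $N=1$, and let $\gamma>0$ be the rank of the resulting projection. Then
\begin{equation}\label{gamma}
\rk w\geq\gamma\quad\text{for all non-zero }w\in W.
\end{equation}
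Put $\sigma=\gamma/(4d)$ and $\eta=\ep\sigma/s^2$. For $0\leq j\leq s$, put $\kappa(j)=\eta j(2s-j)$.

For a projection $e$ and a subspace $Y$ of $C^s$, view $Y\otimes eR$ as a submodule of $(eR)^s$, and define
$$
K_e(Y)=\{u\in Y\otimes eR: eAu=0\},\qquad \nu_e(Y)=\dim_RK_e(Y).
$$
If $e\leq f$, then $u\mapsto(f-e)u$ maps $K_f(Y)$ into $Y\otimes(f-e)R$. Its kernel is $\{u\in K_e(Y):fAu=0\}$. Hence
\begin{align}
\nu_f(Y)&\leq\dim_R\{u\in K_e(Y):fAu=0\}+\dim Y\cdot\rk(f-e)\label{growth}\\
&\leq\nu_e(Y)+s\rk(f-e).\label{lipschitz}
\end{align}

Call $e$ \emph{admissible} if it is separating and has $\nu_e(Y)\leq\kappa(\dim Y)$ for all $Y$. The projection $0$ is admissible. A non-empty chain of admissible projections has a cofinal increasing sequence $(e_n)$, since $\rk$ is strictly monotone. The sequence is Cauchy, and its limit $f$ is a projection above the chain. By \eqref{lipschitz}, $f$ satisfies the bounds on $\nu$. The kernel of $W\otimes fR\to R$ meets $W\otimes e_nR$ trivially, so has dimension at most $d\rk(f-e_n)$ for every $n$, and is therefore $0$. Thus $f$ is admissible.

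By Zorn's Lemma there is a maximal admissible $e$. It has $\dim_R\ker(eAe)\leq\kappa(s)=\ep\sigma$, so it is enough to prove $\rk e\geq\sigma$. We assume that $\rk e<\sigma$ and construct a larger admissible projection.

\medskip\noindent\emph{Critical subspaces.}
Call $Y$ \emph{critical} if $Y\neq0$ and $\nu_e(Y)>\kappa(\dim Y)-\eta$. We have $K_e(Y\cap Z)=K_e(Y)\cap K_e(Z)$ and $K_e(Y+Z)\supseteq K_e(Y)+K_e(Z)$. So if $Y$, $Z$ and $Y\cap Z$ have dimensions $j$, $l$ and $i$, then
\begin{align*}
\nu_e(Y)+\nu_e(Z)&\leq\nu_e(Y\cap Z)+\nu_e(Y+Z)\\
&\leq\kappa(i)+\kappa(j+l-i)=\kappa(j)+\kappa(l)-2\eta(j-i)(l-i).
\end{align*}
If $Y$ and $Z$ are critical, this forces $i=j$ or $i=l$. Thus the critical subspaces form a chain, and there are only finitely many of them.

Let $Y$ be critical, of dimension $j$. Any proper subspace $Z$ of $Y$ has $\nu_e(Z)\leq\kappa(j-1)\leq\kappa(j)-\eta<\nu_e(Y)$. Therefore
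\begin{equation}\label{support}
K_e(Y)\nsubseteq Z\otimes eR.
\end{equation}
Choose rows $A_{Y,1},\dots,A_{Y,j}$ of $A$ with independent restrictions to $Y$. We claim that the maps $u\mapsto A_{Y,i}u$ from $K_e(Y)$ to $R$ are linearly independent over $C$. A non-trivial combination of these rows has the form $\sum_hw_hc_h$, where the $c_h$ are rows over $C$ that do not all vanish on $Y$. If it annihilates $u\in K_e(Y)$, then $c_hu=0$ for all $h$, because $e$ is separating. So $u\in Z\otimes eR$, where $Z$ is the proper subspace of $Y$ on which all the $c_h$ vanish. The claim now follows from \eqref{support}.

\medskip\noindent\emph{The linking entries.}
Write $K_e(Y)=\pi_YR^s$, with $\pi_Y$ an idempotent matrix. Apply Lemma \ref{amitsur} to the rows $A_{Y,i}\pi_Y$, using a separate block of $s$ coordinates for each critical $Y$. This gives columns $k_Y\in K_e(Y)$, elements $x_{Y,i}$ and a non-zero projection $g$ such that $x_{Z,l}A_{Y,i}k_Yg$ is $g$ if $(Z,l)=(Y,i)$, and is $0$ otherwise. (If there are no critical subspaces, take $g=1$.)

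By (S1) there are $\alpha_i,\beta_i\in gRg$, for $1\leq i\leq s$, and a non-zero projection $p$ with $\alpha_i\beta_lp=\delta_{il}p$ and $\rk p\leq\min(\sigma,\eta/s)$. Define $\xi\in Rp$ by
$$
\xi^*=\sum\nolimits_{Y,i}\,p\,\alpha_i\,x_{Y,i}.
$$
Then for all critical $Y$ and all $i,l\leq\dim Y$,
\begin{equation}\label{link}
\xi^*A_{Y,i}\,(k_Y\beta_lp)=\delta_{il}\,p.
\end{equation}
This remains true if $p$ is replaced by a non-zero subprojection $p_0$ and $\xi$ by $\xi p_0$.

\medskip\noindent\emph{Preserving separation.}
Let $q$ be the projection with $(1-q)R=\sum_hw_h(eR+\xi R)$. Then $qWe=qW\xi=0$, and $\rk(1-q)<2d\sigma=\gamma/2$. By \eqref{gamma}, each non-zero $w\in W$ has $\rk(qwq)\geq\rk w-2\rk(1-q)>0$. So the elements $qw_hq$ are linearly independent over $C$. Lemma \ref{amitsur} gives $k,y_h\in R$ and a non-zero projection $g_1$ with $y_lqw_hqkg_1=\delta_{hl}g_1$.

By (S2), after shrinking $p$ and $\xi$ as just described, there is an $\iota\in g_1Rp$ that acts injectively on $pR$. We keep the same $q$. Put $\zeta=\xi+qk\iota\in Rp$, and let $f$ be the projection with
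$$
fR=eR+\zeta R.
$$
Suppose that $\sum_hw_h(a_h+\zeta b_h)=0$, with $a_h\in eR$ and $b_h\in pR$. Multiplying on the left by $y_lq$ gives $\iota b_l=0$. So all $b_l=0$, and then all $a_h=0$ as $e$ is separating. This shows that $f$ is separating. As $w_1=1$, it also shows that $fR\cong eR\oplus pR$. So $f>e$ and $\rk(f-e)=\rk p$.

\medskip\noindent\emph{The bounds for $f$.}
If $Y\neq 0$ is not critical, then $\nu_f(Y)\leq\kappa(\dim Y)$ by \eqref{lipschitz}, because $s\rk p\leq\eta$. Let $Y$ be critical, of dimension $j$. By \eqref{link}, the $R$-linear map
$$
K_e(Y)\to(pR)^j,\qquad u\mapsto(\xi^*A_{Y,1}u,\dots,\xi^*A_{Y,j}u)
$$
is surjective, so its kernel has dimension $\nu_e(Y)-j\rk p$. If $u\in K_e(Y)$ and $fAu=0$, then $\zeta^*Au=0$. Also $qAu=0$, since $qWe=0$. Hence $\xi^*Au=0$, and $u$ belongs to this kernel. By \eqref{growth},
$$
\nu_f(Y)\leq(\nu_e(Y)-j\rk p)+j\rk p\leq\kappa(j).
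$$
So $f$ is admissible, contradicting the maximality of $e$.
\end{proof}

\section{Artinian rings}

We use Cohn's theory of the free field \cite[Sections 5.8 and 7.5]{cohn}. A free associative algebra $T$ over a field $C$ embeds in a division ring $D$, which it generates, and which is the universal localisation of $T$ at the \emph{full} matrices. These are the square matrices over $T$ that become invertible over $D$. Any square matrix over $T$, after taking its diagonal sum with an identity matrix, can be reduced by elementary operations to a \emph{linear} matrix, one whose entries have degree at most $1$. Consequently:
\begin{itemize}
\item[(C)]
a ring homomorphism on $T$ that makes every full linear matrix invertible extends to $D$.
\end{itemize}

\begin{theorem}\label{rankcase}
If $t=0$ fails in a simple rank-complete $*$-regular ring $R$, then it fails in a simple artinian member of $\Var(R)$.
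\end{theorem}
\begin{proof}
We may assume that $R$ is not artinian. Let $t(\vec a)\ne0$, and let $v_1,\dots,v_n$ be a basis of the $C$-span of $F_t\cup\{t(\vec a)\}$. Let $W$ be the $C$-span of all the elements $v_j^*v_l$, $v_j^*a_kv_l$ and $v_j^*a_k^*v_l$. Then $W$ is $*$-closed, and contains $1$, $t(\vec a)$ and the $v_l$. Take a basis $1,w_2,\dots,w_d$ of $W$, and let $T$ be the free $C$-algebra on symbols for $w_2,\dots,w_d$. Linear matrices over $T$ can be identified with matrices over $W$.

A full linear $s\times s$ matrix has enough rows. Otherwise there is a subspace $Y$, of dimension $j$, on which its rows span a space of dimension less than $j$. Invertible row and column operations over $C$ then produce $j$ columns whose non-zero entries lie in fewer than $j$ rows. Such a matrix is not invertible over $D$.

Let $I$ be the directed set of pairs $i=(\Sigma,r)$, where $\Sigma$ is a non-empty finite set of full linear matrices and $r$ is a positive integer. Apply Theorem \ref{generic} to the diagonal sum of $\Sigma$. This gives a non-zero separating projection $e_i$ with $\dim_R\ker(e_iAe_i)\leq(\rk e_i)/r$ for all $A\in\Sigma$. Call a family $(x_i)_{i\in I}$ of elements of $R$ \emph{negligible} if $\lim_I\rk x_i/\rk e_i=0$. Let $Q$ be the quotient of $\prod_Ie_iRe_i$ by its proper ideal of negligible families.

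The maps $w\mapsto e_iwe_i$ induce a homomorphism $T\to Q$. Let $A$ be a full linear matrix, put $A_i=e_iAe_i$, and choose matrices $B_i$ over $e_iRe_i$ with $A_iB_iA_i=A_i$. The images of the idempotents $1-B_iA_i$ and $1-A_iB_i$ on $(e_iR)^s$ are isomorphic to the kernel and cokernel of $A_i$, which have the same dimension. So the entries of these idempotents form negligible families, and $A$ becomes invertible over $Q$. By (C), the image of $W$ generates a division subring $D_0$ of $Q$. This $D_0$ is $*$-closed, because $D_0\cap D_0^*$ is a division subring including the image of $W$.

Let $u_i$ be the row $(v_1e_i,\dots,v_ne_i)$, and let $f_i$ be the projection with $f_iR=\sum_lv_le_iR$. As $e_i$ is separating, $u_i$ is an isomorphism from $(e_iR)^n$ to $f_iR$. So $G_i=u_i^*u_i$ is invertible in $M_n(e_iRe_i)$, and the inverse of $u_i$ is $G_i^{-1}u_i^*$. We get a ring isomorphism
$$
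\theta_i\colon f_iRf_i\to M_n(e_iRe_i),\qquad \theta_i(x)=G_i^{-1}u_i^*xu_i,
$$
which satisfies $\theta_i(x^*)=G_i^{-1}\theta_i(x)^*G_i$.

Let $S\in\Var(R)$ be the quotient of $\prod_If_iRf_i$ by its ideal of negligible families. A family $(x_i)$ in this product is negligible iff all $n^2$ entries of $(\theta_i(x_i))$ are. So the $\theta_i$ induce a ring isomorphism $\theta\colon S\to M_n(Q)$. The matrix $G$ induced by the $G_i$ has its entries in $D_0$. Being invertible over $Q$, it is not a zero divisor, so it is invertible over $D_0$. It follows that $S_0=\theta^{-1}(M_n(D_0))$ is a $*$-closed subring of $S$. It is simple artinian, hence regular, so it is a subalgebra of $S$ and belongs to $\Var(R)$.

Let $b_k\in S$ be the class of $(f_ia_kf_i)_{i\in I}$. Then $G\theta(b_k)$ is the image of the matrix $(v_j^*a_kv_l)_{j,l}$ over $W$, so $b_k\in S_0$. The value $t(\vec b)$ is the class of $(t_{f_i})_{i\in I}$. Now $F_te_i\sub f_iR$, so Lemma \ref{local} gives $t_{f_i}e_i=t(\vec a)e_i$. This element has rank $\rk e_i$, since $e_i$ is separating and $t(\vec a)$ is a non-zero member of $W$. Thus $(t_{f_i})$ is not negligible, and $t(\vec b)\ne0$ in $S_0$.
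\end{proof}

\begin{theorem}\label{ringthm}
If $R$ is a directly finite $*$-regular ring, then $\Var(R)$ is generated by its simple artinian members.
\end{theorem}
\begin{proof}
Let $t(\vec a)\ne0$ in $R$, and put $p=t(\vec a)\dg t(\vec a)$. Factoring $R$ by a maximal left ideal containing $1-p$ gives a simple module $V$ with a non-zero vector $v=pv$. Then $t(\vec a)v\neq0$. If $V$ is finite-dimensional over $\Delta$, then $t=0$ fails in a simple artinian quotient of $R$.

Otherwise Lemma \ref{density} gives, for each $n$, a non-zero projection $e\leq p$ such that $(eR)^n$ is isomorphic to a direct summand of $R$. Its endomorphism ring $M_n(eRe)$ is then directly finite. By Theorems \ref{torank} and \ref{rankcase}, $t=0$ fails in a simple artinian member of $\Var(R)$.
\end{proof}

\begin{corollary}\label{ringcor}
A variety of $*$-regular rings is generated by its artinian members iff its free algebra on countably many generators is directly finite.
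\end{corollary}
\begin{proof}
Artinian rings are directly finite, and this property passes to products and subrings, hence to the free algebras of the variety they generate. For the converse, apply Theorem \ref{ringthm} to the free algebra.
\end{proof}

\section{Coordinates}

An MOL need not have the form $\LL(R)$. Von Neumann's coordinatisation theorem \cite[Part II, Chapters IV and XIV]{neum} states that it does have this form, with $R$ $*$-regular, if its unit is the join of four or more independent and pairwise perspective elements. We will locate the failure of an equation in a section to which this applies. The method of following an equation through finitely many points is the one used by Herrmann and Roddy for atomic MOLs \cite{hr:proa}.

The points we use are those of Frink \cite{frin}. Order the filters of a complemented modular lattice $\LL$ by reverse inclusion. They form a modular lattice, in which $\LL$ is identified with the sublattice of principal filters. Two filters have meet $0$ iff they lie below elements of $\LL$ that have meet $0$. The atoms of this lattice, called \emph{points}, form a projective space, and $a\mapsto\{p:p\leq a\}$ embeds $\LL$ in its lattice of subspaces. The space is the disjoint union of its irreducible \emph{components}, two distinct points being in the same component iff their line has a third point. Intersection with a component is a lattice homomorphism on subspaces.

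\begin{lemma}\label{coord}
If $t=0$ fails in a directly finite MOL $\LL$, then it fails in a quotient of $\LL$ of finite height, or in a section of $\LL$ isomorphic to $\LL(R)$ for a directly finite $*$-regular ring $R$.
\end{lemma}
\begin{proof}
We may assume that $t$ is built by $\land$ and $\lor$ from variables and complemented variables. Let $t(\vec a)\ne0$, and take a component $X$ that has a point below $t(\vec a)$. If $X$ has finite dimension, then $a\mapsto\{p\in X:p\leq a\}$ is a lattice homomorphism whose image has finite height, and which separates $t(\vec a)$ from $0$. Its kernel is an ortholattice congruence, giving the first alternative. So assume that $X$ has infinite dimension.

For $w\in\LL$ and a subterm $s$ of $t$, let $s_w$ be the value of $s$ in $[0,w]$ at the elements $a_i\land w$. We claim that for each $p\in X$ with $p\leq s(\vec a)$ there is a finite $Z\sub X$ such that $p\leq s_w$ whenever $w$ is above all members of $Z$. For a variable or complemented variable take $Z=\{p\}$, noting that $a_i'\land w\leq(a_i\land w)'\land w$. For a meet take the union of the two sets for $p$. For a join, either $p$ is below one of the two joinands, or it is a third point on the line through points $q,r$ that are below one joinand each. In that case $q,r\in X$, and we take the union of their sets. This proves the claim.

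Hence there is a finite $Z\sub X$ such that $t_w\ne0$ for every $w$ above $Z$. Choose independent points $p_1,\dots,p_{2n}$ of $X$, with $n\geq2$ and $Z$ in the span of $p_1,\dots,p_n$. For each $j$ there are $x_j\geq p_1\lor\dots\lor p_{j-1}$ and $y_j\geq p_j$ in $\LL$ with $x_j\land y_j=0$. The elements $c_i=y_i\land\bigwedge_{j>i}x_j$ of $\LL$ are then independent, with $c_i\geq p_i$.

For $j>1$ take a third point $r_j$ on the line through $p_1$ and $p_j$. As $c_1\land c_j=0$, it is below neither $c_1$ nor $c_j$. So some $d_j\geq r_j$ in $\LL$ has $d_j\land c_1=d_j\land c_j=0$. Put
$$
b_1=c_1\land\bigwedge\nolimits_{j>1}(c_j\lor d_j),\qquad b_j=c_j\land(b_1\lor d_j)\quad\text{for }j>1.
$$
The $b_i$ are independent, and $b_i\geq p_i$. By modularity $b_j\lor d_j=b_1\lor d_j$, while $b_j\land d_j=b_1\land d_j=0$. So each $b_j$ is perspective to $b_1$. Being independent, the $b_i$ are therefore pairwise perspective.

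By von Neumann's theorem we can identify $[0,b_1\lor\dots\lor b_{2n}]$ with $\LL(S)$ for a $*$-regular ring $S$. Put $e=b_1\lor\dots\lor b_n$ and $f=b_{n+1}\lor\dots\lor b_{2n}$. Then $t=0$ fails in $[0,e]=\LL(eSe)$, since $e$ is above $Z$. Also $eS\cong fS$, since perspective projections generate isomorphic right ideals.

If $eSe$ were not directly finite, there would be a projection $g<e$ with $gS\cong eS$. But isomorphic principal right ideals with zero intersection are perspective, by way of the graph of an isomorphism. So $g\sim f\sim e$, contrary to the direct finiteness of $\LL$. Hence $R=eSe$ is as required.
\end{proof}

\begin{theorem}\label{latthm}
If $\LL$ is a directly finite MOL, and in particular if it is a complete MOL, then $\Var(\LL)$ is generated by its members of finite height.
\end{theorem}
\begin{proof}
Let $t=0$ fail in $\LL$. By Lemma \ref{coord} we may assume that it fails in some $\LL(R)\in\Var(\LL)$ with $R$ directly finite. Apply Theorem \ref{ringthm} to the translation of $t=0$ into a ring equation. This gives an artinian $S\in\Var(R)$ such that $t=0$ fails in $\LL(S)$. That lattice has finite height, and belongs to $\Var(\LL)$ by \eqref{transfer}. Complete MOLs are covered by Lemma \ref{compfin}.
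\end{proof}

\section{Completeness theorem}

For a variety $\V$ of MOLs, let $\cS_\V$ be the class of ortho-polarities $P$ with $P^+\in\V$.

\begin{theorem}\label{main}
For any variety $\V$ of modular ortholattices, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\V$ is generated by $\{P^+:P\in\cS_\V\}$.
\item The set of equations valid in $\V$ is closed under \eqref{rule}.
\item $\V$ is generated by its members of finite height.
\item Every member of $\V$ embeds in an atomic member of $\V$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) implies (2): Each $P^+\in\V$ is a complete MOL, so satisfies \eqref{rule} by Lemma \ref{compfin}. If the premises of an instance of \eqref{rule} are valid in $\V$, then its conclusion is valid in all these $P^+$, hence in $\V$.

(2) implies (3): Condition (2) says that the free algebra of $\V$ on countably many generators is directly finite. That algebra generates $\V$, so Theorem \ref{latthm} applies.

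(3) implies (1): Each $\LL\in\V$ of finite height is isomorphic to $P_\LL^+$.

The equivalence of (3) and (4) is due to Herrmann and Roddy \cite{hr:vari}. They prove that an MOL lies in the variety generated by the finite-height members of $\V$ iff it embeds in an atomic member of $\V$.
\end{proof}

By Theorems \ref{latthm} and \ref{main}, every directly finite MOL has an atomic extension that satisfies exactly the same equations. This includes every orthocomplemented continuous geometry.

We can also describe the equations valid in the polarities of an arbitrary modular logic, whether or not that logic is complete. Say that $P$ \emph{validates} an equation if $P^+$ satisfies it.

\begin{corollary}\label{conseq}
Let $\Gamma$ be a set of ortholattice equations that includes the modular law. For any equation $s=t$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item Every ortho-polarity validating $\Gamma$ validates $s=t$.
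\item Every finite-dimensional ortho-polarity validating $\Gamma$ validates $s=t$.
\item $s=t$ is derivable from $\Gamma$ and the ortholattice axioms by equational logic and the rule \eqref{rule}.
\end{enumerate}
In particular, the pairs $(\Gamma,\,s=t)$ that satisfy (1), with $\Gamma$ finite, are recursively enumerable.
\end{corollary}
\begin{proof}
(1) implies (2) trivially, and (3) implies (1) by Lemma \ref{compfin}. The equations derivable as in (3) form the equational theory of a variety $\V$ that satisfies condition (2) of Theorem \ref{main}. So an equation that is not derivable fails in some $\LL\in\V$ of finite height. Then $P_\LL$ validates $\Gamma$ but not that equation. Thus (2) implies (3).
\end{proof}

\begin{remark}[\bf Definable classes of polarities]
Let $\V$ and $\V'$ be varieties of MOLs. Applying Theorem \ref{latthm} to each $P^+\in\V$ shows that $\cS_\V\sub\cS_{\V'}$ as soon as every finite-dimensional member of $\cS_\V$ belongs to $\cS_{\V'}$. So an equationally definable class of modular ortho-polarities is determined by its finite-dimensional members. Unlike the definability theorems of \cite{gold:morp}, this requires no hypothesis of closure under ultrapowers or canonical extensions.

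Ultraproducts do reappear in each dimension. For fixed $n$, the polarities $P_\LL$ with $\LL\in\V$ of height at most $n$ are closed under ultraproducts, up to isomorphism. Hence any variety of MOLs that is complete for its polarities is the join of a chain of varieties, each generated by the stable set lattices of an ultraproduct-closed class.
\qed
\end{remark}

\section{Further studies}

We have not decided whether there is a variety of MOLs that fails the conditions of Theorem \ref{main}. By that theorem and Corollary \ref{ringcor}, the two parts of \cite[Problem 6]{herr:dire} become questions of admissibility. One asks whether \eqref{rule} is admissible in every variety of MOLs. The other asks whether every variety of $*$-regular rings that satisfies an equation $st=1$ also satisfies $ts=1$.

The proofs show where a counterexample would have to lie. Call a simple $*$-regular ring \emph{purely infinite} if none of its non-zero corners is directly finite.

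\begin{corollary}
Every variety of $*$-regular rings is generated by its simple artinian members together with its simple purely infinite members.
\end{corollary}
\begin{proof}
Every such variety is generated by its simple members \cite[Section 4]{herr:vari}. Let $R$ be simple and not artinian, with a directly finite corner $gRg\neq0$. By (S1) and (S2), each non-zero projection $p$ has, for each $n$, a non-zero subprojection $e$ such that $(eR)^n$ embeds in $gR$. Then $M_n(eRe)$ is directly finite. So Theorems \ref{torank} and \ref{rankcase} show that $\Var(R)$ is generated by its simple artinian members.
\end{proof}

A purely infinite ring has no rank function, so the count of rows against columns in Theorem \ref{generic} is not available for it. A first test of what can replace that count is the following question. Is there a non-zero $*$-regular ring with a matrix $A$, having more columns than rows, such that $eAe$ is injective for every projection $e$?

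\end{document}
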